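\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tcoup}{t_{\rm coup}}

\begin{document}

\title{Slow mixing implies metastability\\ for attractive Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A noisy attractive dynamics on $N$ sites cannot be exponentially slow without being metastable. We prove that, started from its maximal configuration, such a chain has a bounded number of exponentially long time scales. Each of them is the lifetime of a metastable state, with quasi-stationary local equilibrium, exponential exit law and no quick return. Between these scales the law of the chain is frozen in total variation. Neither reversibility nor any estimate of local relaxation is assumed, and the result fails at every subexponential rate.

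A separation of time scales persists down to mixing times $\exp(C\sqrt N\log N)$, which is optimal up to the logarithm. We also obtain exponential laws for first hitting times, and show that the mixing and relaxation times of exponentially slow attractive chains agree up to a constant.
\end{abstract}

{\bf Keywords:} first hitting, metastability, quasi-stationary measure, attractive systems.

\section{Introduction}

A proof of metastability usually rests on two estimates. The first says that the process needs a long time $T$ to leave some set. The second says that, inside this set, it forgets its starting point in a time $R\ll T$. Together they make the exit time nearly exponential; see \cite{A,OV,BdH,BL,FMNS}. For non-reversible chains, Manzo and Scoppola \cite{MS} gave this statement an exact form. They split the tail of a first hitting time into a quasi-stationary term and the tail of a \emph{strong metastability time}. Their metastability hypothesis is that the mean of the latter is small compared with $T$.

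The two estimates differ greatly in difficulty. The first often follows from a bottleneck or a Peierls argument. The second requires control of everything the process can do before it leaves. This is hard when entropy matters, and harder when the invariant measure is unknown. In general it cannot be omitted: a random walk on a cycle of length $e^{cN}$ is exponentially slow and has no separation of time scales.

We show that \emph{for attractive dynamics, slowness alone produces both estimates}. The class considered contains attractive spin systems with bounded and non-degenerate rates, contact processes on sparse graphs, and noisy monotone cellular automata on graphs of bounded degree.

The reason is as follows. Run many copies of the chain with the same noise, all started from the maximal configuration, but at different times. These copies are totally ordered. Two ordered copies that differ at $o(N)$ sites are merged by the noise in a time $e^{o(N)}$. Hence only a bounded number of copies can stay apart for an exponentially long time. On the other hand, while two copies stay apart, any faster mechanism that separates copies has time to act, and it adds one more copy to the family. So there are boundedly many time scales. The same argument bounds the rate of long separations just below each scale, and this gives the exponential law and the absence of quick returns.

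The resulting description has three features.
\begin{enumerate}
\item It needs no reversibility, no energy landscape and no symmetry.
\item The metastable states are constructed from the dynamics, and they account for all the evolution of the law on exponential time scales.
\item It satisfies the three classical requirements of Penrose and Lebowitz \cite{PL}: a single phase, a long lifetime and an unlikely return.
\end{enumerate}

Deducing an exponential law from a coupling estimate is a classical step of the pathwise approach \cite{CGOV}; see \cite{MOS,BOV,MMVY,SV,LM}. Our Lemma~\ref{l:exp} is a quasi-stationary version of that step. Copies started at different times are the basis of coupling from the past \cite{PW}. Comparing ordered copies through their magnetizations is standard, and is used in \cite{GS} to prove mixing within a phase for the Ising model. In the works on metastability just quoted, the coupling estimate is assumed or is derived from the structure of the model. For instance, the exponential law on arbitrary connected graphs in \cite{SV} concerns the contact process above the critical rate of $\mathbb Z$. What is new here is that the coupling estimate holds automatically. The main steps are Lemma~\ref{l:nest} and Proposition~\ref{p:flat}.

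\bigskip
The plan of the paper is the following.
\begin{itemize}
\item[--] Section~\ref{s:setting} gives the setting, the definition of a metastable state and the restarted copies. Section~\ref{s:main} states the results.
\item[--] Section~\ref{s:proofs} contains the proofs.
\item[--] Section~\ref{s:ex} shows by examples that the thresholds cannot be lowered and that the starting point cannot be arbitrary.
\end{itemize}

\subsection{General setting, definitions and preliminary remarks}\label{s:setting}

\subsubsection{Notation}

\begin{itemize}
\item {\bf Process:} $\cX$ is a finite partially ordered set with greatest element $\top$ and least element $\bot$. It carries a strictly increasing function $x\mapsto|x|\in\{0,\dots,N\}$. The main example is $\{0,1\}^N$, with $|x|$ the number of ones. Let $F_1,F_2,\dots$ be i.i.d.\ random order-preserving maps of $\cX$, and set
\[
X^x_t=F_t\circ\dots\circ F_1(x).
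\]
This is a Markov chain, with transition matrix $P$. A random starting point is always independent of the maps. We write $\tau^x_G=\inf\{t\ge0:X^x_t\in G\}$.

\item {\bf Noise:} throughout, $K\ge e$ is a fixed constant, and we assume that for all $x<y$
\begin{equation}\label{C}
\P(X^x_N=X^y_N)\ \ge\ \Big(\frac d{KN}\Big)^d,\qquad d=|y|-|x|.
\end{equation}
The right-hand side is decreasing in $d\in(0,N]$. Condition \eqref{C} is unchanged when the order is reversed, so all results also hold with $\bot$ in place of $\top$.

\item {\bf Time scales:} as recalled below, there is a unique invariant measure $\pi$. Let $\mu_t$ be the law of $X^\top_t$, let $\mu_\infty=\pi$, and let $m_t=\E|X^\top_t|$. With $\|\cdot\|$ the total variation distance and $b(t)=\P(X^\bot_t\ne X^\top_t)$, put
\begin{gather*}
t_+=\min\{t:\|\mu_t-\pi\|\le\tfrac14\},\qquad \tcoup=\min\{t:b(t)\le\tfrac14\},\\
\tmix=\min\{t:\max_x\|P^t(x,\cdot)-\pi\|\le\tfrac14\},\qquad \trel=(1-\lambda_*)^{-1},
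\end{gather*}
where $\lambda_*$ is the largest modulus of an eigenvalue of $P$ other than $1$.

\item {\bf Quasi-stationary measure:} for $A\subset\cX$, let $[P]_A$ be the restriction of $P$ to $A$, and $\lambda$ its spectral radius. A \emph{quasi-stationary measure} is a probability $\mu^*$ on $A$ with $\mu^*[P]_A=\lambda\mu^*$. One exists by the Perron--Frobenius theorem. With $G=A^c$, we have $\P(\tau^{\mu^*}_G>t)=\lambda^t$. We call $T=(1-\lambda)^{-1}$ the \emph{lifetime}. If $T<\infty$, the exit time from $\mu^*$ is independent of the exit point.

\item {\bf Asymptotics:} we consider sequences of chains with $N\to\infty$ and the same $K$, and omit the index $N$. We write $s\ll t$ for $s=o(t)$, $s\lesssim t$ for $s=O(t)$, and $s\asymp t$ when $s\lesssim t\lesssim s$.
\end{itemize}

\begin{definition}\label{d:well}
A \emph{well with error $\delta$} consists of increasing sets $B\subset A$ with $\top\in B$, a quasi-stationary measure $\mu^*$ on $A$ with lifetime $T<\infty$, and an integer $1\le R\le\delta T$, such that, with $G=A^c$:
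\begin{itemize}
\item[\rm(W1)] $\mu^*(B)\ge1-\delta$, and $\P(\tau^x_{B\cup G}>R)\le\delta$ for all $x\in\cX$;
\item[\rm(W2)] $\P\big(X^x_R=X^{\mu^*}_R,\ \tau^x_G>R,\ \tau^{\mu^*}_G>R\big)\ge1-\delta$ for all $x\in B$.
\end{itemize}
A \emph{metastable state} is a sequence of wells with errors tending to $0$ and with no quick return:
\begin{equation}\label{noreturn}
\lim_{\varepsilon\to0}\ \limsup_{N\to\infty}\ \max_{x\in B}\
\P\big(X^x_t\in B\text{ for some }t\in[\tau^x_G,\tau^x_G+\varepsilon T]\big)=0 .
\end{equation}
\end{definition}

By (W2), for $x\in B$ the exit time and exit point are within total variation distance $\delta$ of those obtained from $\mu^*$. In a metastable state, therefore, $\tau_G^x/T$ is asymptotically exponential and independent of the exit point. Also
\begin{equation}\label{localeq}
\|P^t(x,\cdot)-\mu^*\|\le\delta+t/T\qquad(x\in B,\ t\ge R).
\end{equation}
Condition \eqref{noreturn} distinguishes the decay of a phase from a rare fluctuation inside it.

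\subsubsection{The restarted copies}

For $s\le t$ let $Z^s_t=F_t\circ\dots\circ F_{s+1}(\top)$ be the copy started from $\top$ at time $s$. Then $Z^0=X^\top$, and
\begin{equation}\label{order}
X^x_t\le Z^s_t\le Z^{s'}_t\qquad(s\le s'\le t).
\end{equation}
In particular $m_t$ is non-increasing. Copies that meet stay together. For $j\ge1$ let
\[
L_j=\inf\{u\ge0:Z^{j-1}_{j+u}=Z^j_{j+u}\}.
\]
The $L_j$ all have the same law, and for $s<s'\le t$
\begin{equation}\label{gap}
Z^s_t\ne Z^{s'}_t\quad\Longleftrightarrow\quad L_j>t-j\ \text{ for some } j\in(s,s'].
\end{equation}
Our two basic quantities are
\[
\rho(u)=\P(L_1>u),\qquad q(U)=\P(Z^0_{2U}\ne Z^U_{2U}).
\]

\subsubsection{Preliminary remarks}

\emph{Examples.} Let $\cX=\{0,1\}^N$. Suppose that for each site $i$, with probability at least $\kappa/N$, the map $F_1$ sets $x_i=0$ and does nothing else. Then $d$ disagreements are erased in $d$ steps with probability at least $d!\,(\kappa/N)^d$, so \eqref{C} holds with $K=e/\kappa$. After uniformization, this covers every attractive spin system whose rates are bounded and whose rates $1\to0$ are bounded below. It also covers the contact process on graphs with $O(N)$ edges.

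Next, consider a monotone cellular automaton in which each site influences at most $n$ sites, and each output is independently forced to $0$ with probability at least $\kappa$. Then $d$ disagreements are erased in one step with probability at least $\kappa^{nd}$, so \eqref{C} holds with $K=\max(e,\kappa^{-n})$.

\medskip
\emph{A priori bounds.} The function $b$ is submultiplicative, and $b(N)\le1-K^{-N}$. Hence $\pi$ is unique, $\|P^t(x,\cdot)-\pi\|\le b(t)$, and
\begin{equation}\label{Ubar}
b(t)\le\zeta:=e^{-N^2}\qquad\text{for }t\ge\bar U:=\lceil2N^3K^N\rceil .
\end{equation}
Note that $q(U)\le b(U)$. For large fixed $n$, the state $Z^{n-t}_n$ has law $\mu_t$ and is non-increasing in $t$. It follows that
\begin{equation}\label{TV}
\|\mu_t-\mu_{t'}\|\le\sum_{i:\ t/2<2^i<t'}q(2^i)\qquad(1\le t\le t'<\infty).
\end{equation}
Finally, if $H$ is a decreasing set, \eqref{order} gives
\begin{equation}\label{NBU}
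\P(\tau^\top_H>s+t)\le\P(\tau^\top_H>s)\,\P(\tau^\top_H>t),\qquad
\P(\tau^\top_H\le t)\le t/\E\tau^\top_H
\end{equation}
for integers $s,t\ge1$. The second bound follows from the first (see also \cite{MMVY,SV}). By the first, any tight sequence of rescaled times $\tau^\top_H$ is uniformly integrable, provided the scaling tends to infinity.

\subsection{Main results}\label{s:main}

Fix $c>0$, and let $h=h(K,c)$ be the smallest integer $h\ge2$ with $\log(Kh)<ch/2$.

\begin{theorem}\label{t:main}
Every subsequence has a further subsequence along which there are $k<h$ time scales
\[
e^{cN}\lesssim T_1\ll T_2\ll\dots\ll T_k
\]
with the following properties.
\begin{itemize}
\item[\rm(i)] Each $T_j$ is the lifetime of a metastable state.
\item[\rm(ii)] The density drops at each scale: for some constant $C$,
\[
\liminf_{N\to\infty}\,(m_{\lfloor T_j/C\rfloor}-m_{\lceil CT_j\rceil})/N>0 .
\]
\item[\rm(iii)] Nothing else happens. If $e^{cN}\lesssim t\le t'\le\infty$, and for each $j$ either $t'\ll T_j$ or $T_j\ll t$, then $\|\mu_t-\mu_{t'}\|\to0$.
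\end{itemize}
In particular, if $t_+\gtrsim e^{cN}$ then $k\ge1$, so a metastable state exists.
\end{theorem}

By (iii) and \eqref{localeq}, the law $\mu_t$ is asymptotically the $j$-th quasi-stationary measure for $T_{j-1}\ll t\ll T_j$, and it is asymptotically $\pi$ for $t\gg T_k$. Subsequences are needed because no relation between different values of $N$ is assumed. The theorem does not compute the $T_j$.

The only input needed to apply it is a lower bound on $t_+$. Such a bound is known, for instance, for the threshold contact process on random regular graphs \cite{CD}, which is neither reversible nor additive.

We next turn to the first hitting time of a prescribed set.

\begin{theorem}\label{t:hit}
Let $H$ be a decreasing set and $\tau=\tau^\top_H$, with $e^{cN}\le\E\tau<\infty$. Every subsequence has a further subsequence along which $\tau/\E\tau$ converges in law to $a\mathcal E+W$, where $a\in(0,1]$, $\mathcal E$ is exponential with mean one, and $W\ge0$ is independent of $\mathcal E$. Moreover $a=1$ and $W=0$ in each of the following cases.
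\begin{itemize}
\item[\rm(a)] Theorem~\ref{t:main} holds along the subsequence, and for each $j$ either $\E\tau\ll T_j$ or $T_j\ll\E\tau$.
\item[\rm(b)] The density does not drop before $\tau$: for some $s\ll\E\tau$,
\[
\frac1{\E\tau}\,\E\sum_{t<\tau}|X^\top_t|\ \ge\ m_s-o(N).
\]
\end{itemize}
\end{theorem}

Thus $\tau$ is never concentrated, and the exponential law can fail on fewer than $h$ time scales. The term $W$ can occur, as two independent copies of one system show. In \cite{CGOV}, metastability means both an exponential lifetime and stable time averages. By (b), stability of the density alone implies the exponential law.

For the contact process, additivity removes $W$ at every infection rate.

\begin{theorem}\label{t:contact}
Consider the contact process, with any fixed infection rate, on connected graphs with $N$ vertices, $O(N)$ edges and diameter $o(N/\log N)$. Let $\tau$ be the extinction time from full occupancy. If $\E\tau\ge e^{cN}$, then $\tau/\E\tau$ converges in law to $\mathcal E$.
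\end{theorem}

By \cite{MV}, this applies to random regular graphs of fixed degree at least $4$, at every rate above the lower critical value of the tree.

\begin{theorem}\label{t:rel}
There is $C=C(K,c)$ such that, if $N\ge C$ and $\tmix\ge e^{cN}$, then
\[
\tmix\le\tcoup\le C\,\trel .
\]
\end{theorem}

For any chain, the time needed to come within distance $\varepsilon$ of $\pi$ from the worst start is at least $(\trel-1)\log(1/2\varepsilon)$ \cite[Chapter 12]{LP}. So the three times in Theorem~\ref{t:rel} are comparable, and there is no cutoff. The usual upper bound for reversible chains loses a factor $\log(1/\min\pi)$, which is of order $N$ for spin systems.

Our last result concerns subexponential times. It applies, for example, to lattice systems in dimension at least three whose mixing from $\top$ is slowed by a barrier of surface order. Following \cite{MS}, we write $\tau^\alpha_{*,G}$ for the strong metastability time from the initial law $\alpha$.

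\begin{theorem}\label{t:sub}
Let $N\ge N_0(K)$, and suppose that $D:=\log t_+\ge64\sqrt N\log N$. Put
\[
\delta=\exp\Big(-\frac{D^2}{768\,N\log N}\Big).
\]
Then there is a well with error $12\delta$, lifetime $T\ge\sqrt{t_+}$, and $\|\mu^*-\pi\|\ge1/5$.

Suppose also that $\cX=\{0,1\}^N$, that each of the $2N$ maps setting one site to $0$ or to $1$ has probability at least $\kappa/N$, and that $N\ge N_0(K,\kappa)$. Then $[P]_A$ is primitive and
\[
\sup_\alpha\E\,\tau^\alpha_{*,G}\le\sqrt\delta\;T .
\]
\end{theorem}

The last bound is the mean metastability hypothesis of \cite{MS}, with rate at least $\frac12\log(1/\delta)-2$. Condition \eqref{noreturn} is not claimed in this regime, and Section~\ref{s:ex} shows that it can fail.

\section{Proofs}\label{s:proofs}

In Sections~\ref{s:height} and~\ref{s:nest}, $h$ is any integer with $2\le h\le N$, and
\[
w=\big\lceil3N^4(Kh)^{N/h}\big\rceil .
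\]
For $h=h(K,c)$ and large $N$ we have $w\le e^{2cN/3}$.

\subsection{Ordered copies are equal or far apart}\label{s:height}

\begin{lemma}\label{l:height}
Each of the following holds with probability at least $1-\zeta$.
\begin{itemize}
\item[\rm(a)] Given $x\le y$, there are at most $w$ times $t$ at which $0<|X^y_t|-|X^x_t|\le N/h$.
\item[\rm(b)] Given $x_0\le\dots\le x_r$, the sequence $X^{x_0}_w\le\dots\le X^{x_r}_w$ has fewer than $h$ strict increases.
\end{itemize}
\end{lemma}

\begin{proof}
Call the times in (a) \emph{close}. Put $p=(Kh)^{-N/h}$ and $n=\lceil2N^2/p\rceil$, so that $nN^2\le w$. By \eqref{C}, the pair merges within $N$ steps of a close time with probability at least $p$.

Let $\sigma_1$ be the first close time, and $\sigma_{i+1}$ the first close time in $[\sigma_i+N,\infty)$. If there are more than $nN$ close times, then $\sigma_{n+1}<\infty$. By the strong Markov property, this has probability at most $(1-p)^n\le e^{-2N^2}$. This proves (a).

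In (b), at most $N$ consecutive pairs are distinct. With probability at least $1-Ne^{-2N^2}\ge1-\zeta$, they have at most $nN^2$ close times in total. Then some $t\le w$ is close for none of them. At that time each strict increase raises $|\cdot|$ by more than $N/h$, so there are fewer than $h$ of them. Their number cannot grow later.
\end{proof}

We record one consequence:
\begin{equation}\label{rhoq}
U\rho(2U)\le h\,q(U)+N\zeta\qquad(U\ge w).
\end{equation}
Indeed, let $J$ be the number of strict increases in $Z^0_{2U}\le\dots\le Z^U_{2U}$. By \eqref{gap}, $\E J\ge U\rho(2U)$. Also $J\le N$ and $\P(J>0)=q(U)$. Finally, Lemma~\ref{l:height}(b), applied from time $U$, gives $\P(J\ge h)\le\zeta$.

\subsection{Nested separations}\label{s:nest}

\begin{lemma}\label{l:nest}
Let $N\ge N_0(K)$. Let $w\le U_1<\dots<U_h$ be integers such that $q_j:=q(U_j)>0$ and
\begin{equation}\label{spacing}
\frac{q_j}{U_j}\ \ge\ \frac{8\log(2/q_{j+1})}{U_{j+1}}\qquad(1\le j<h).
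\end{equation}
Then $q_h\le e^{-N^2/2}$.
\end{lemma}

\begin{proof}
For an interval $I=[a,a']$, let $E_j(I)$ be the event that there are times $s_0<\dots<s_j$ and $t\ge s_j+w$, all in $I$, with
\[
Z^{s_0}_t<Z^{s_1}_t<\dots<Z^{s_j}_t .
\]
This event depends only on $F_{a+1},\dots,F_{a'}$, and its probability depends only on $a'-a$. We claim that
\begin{equation}\label{claim}
\P\big(E_j([0,2U_j])\big)\ge q_j/2\qquad(1\le j\le h).
\end{equation}
For $j=1$, take $s_0=0$, $s_1=U_1$ and $t=2U_1$.

Assume \eqref{claim} for some $j<h$, and put $U=U_{j+1}$. The interval $[U,2U]$ contains $n=\lfloor U/(2U_j)\rfloor$ consecutive intervals $I$ of length $2U_j$. By \eqref{spacing}, $n\ge2q_j^{-1}\log(2/q_{j+1})$. The events $E_j(I)$ are independent, so the probability that none occurs is at most $e^{-nq_j/2}\le q_{j+1}/2$.

Hence, with probability at least $q_{j+1}/2$, one of them occurs and also $Z^0_{2U}\ne Z^U_{2U}$. For the times $s_0,\dots,s_j,t$ of that event we then have $Z^0_t<Z^U_t\le Z^{s_0}_t$. Adding the starting time $0$ gives $E_{j+1}([0,2U])$. This proves \eqref{claim}.

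On $E_h([0,2U_h])$ there is $t\in[w,2U_h]$ such that $F_t\circ\dots\circ F_{t-w+1}$ maps the non-decreasing sequence $(Z^s_{t-w})_{0\le s\le t-w}$ to one with at least $h$ strict increases. By Lemma~\ref{l:height}(b), this has probability at most $\zeta$ for each $t$. So $q_h\le4U_h\zeta$. If $U_h\ge\bar U$, then $q_h\le\zeta$ by \eqref{Ubar}. In either case $q_h\le4\bar U\zeta\le e^{-N^2/2}$.
\end{proof}

\begin{corollary}\label{c:sparse}
Let $N\ge N_0(K)$ and $e^{-N^2/2}<\eta\le1$. At most $h\,(2\log_2(1/\eta)+5)$ powers of two $U\ge w$ satisfy $q(U)\ge\eta$.
\end{corollary}

\begin{proof}
Let $g=\lceil\log_2(16/\eta^2)\rceil\le2\log_2(1/\eta)+5$. If there were more than $(h-1)g$ such powers, we could select $h$ of them with successive ratios at least $16/\eta^2\ge8\eta^{-1}\log(2/\eta)$. They would satisfy \eqref{spacing}, contradicting Lemma~\ref{l:nest}.
\end{proof}

\subsection{From coupling to quasi-stationarity}

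\begin{lemma}\label{l:exp}
Let $A\ni\top$ be increasing, let $G=A^c$, and let $\mu^*$ be quasi-stationary on $A$, with lifetime $T\le\infty$. Suppose that, for some integer $S\ge1$ and some $0<\eta\le1/50$,
\begin{equation}\label{inputs}
\max_x\P(\tau^x_G>S,\ X^x_S\ne X^\top_S)\le\eta,\qquad \P(\tau^\top_G\le2S)\le\eta .
\end{equation}
Then:
\begin{itemize}
\item[\rm(a)] $T\ge S/(5\eta)$.
\item[\rm(b)] With probability at least $1-5\eta$, we have $\tau^\top_G=\tau^{\mu^*}_G>S$ and $X^\top_t=X^{\mu^*}_t$ for all $t\ge S$. Moreover $\|\mu_S-\mu^*\|\le10\eta$.
\item[\rm(c)] If $[P]_A$ is primitive, then $\sup_\alpha\E\tau^\alpha_{*,G}\le2S\,\big(4+\log_2(1/\min_A\mu^*)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $X^x_S=X^\top_S$ and $S<\tau^x_G\le2S$, then $\tau^\top_G\le2S$. So \eqref{inputs} gives
\begin{equation}\label{window}
\P(S<\tau^x_G\le2S)\le2\eta\qquad\text{for all }x .
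\end{equation}
Let $a_n=\P(\tau^\top_G>nS)$. Then $a_0=1$ and $a_1\ge1-\eta$. By \eqref{window} and the Markov property at time $(n-1)S$, we have $a_{n+1}\ge a_n-2\eta a_{n-1}$. By induction, as in the Lov\'asz local lemma, $a_{n+1}\ge(1-4\eta)a_n$. Hence $\lambda^S\ge1-4\eta$, and $1-\lambda\le-\log\lambda\le5\eta/S$.

(b) We have $\P(\tau^{\mu^*}_G\le S)=1-\lambda^S\le4\eta$, and $\tau^\top_G\ge\tau^{\mu^*}_G$. With \eqref{inputs}, this gives the first claim. The law of $X^{\mu^*}_S$ is at least $\lambda^S\mu^*$, which gives the second.

(c) Let $Q=[P]_A^{2S}$. The row $Q(x,\cdot)$ is $\P(\tau^x_G>2S,\ X^x_{2S}\in\cdot)$. Compare it with
\[
\P(\tau^x_G>S,\ Z^S_{2S}\in\cdot)=\P(\tau^x_G>S)\,\mu_S .
\]
By \eqref{inputs} and \eqref{window}, their $\ell^1$ distance is at most $4\eta$. By (b), every row of $Q$ is therefore within $\ell^1$ distance $24\eta\le1/2$ of the line $\mathbb R\mu^*$. This line is invariant under $Q$, so $Q$ at least halves the distance of any signed measure from it. Thus, for every probability $\alpha$ on $A$,
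\[
\nu:=\alpha Q^n=a\mu^*+\xi,\qquad a\in\mathbb R,\quad\|\xi\|_1\le2^{-n}.
\]
The representation formula of \cite{MS} states that $\P(\tau^\alpha_{*,G}>t)$ equals the total mass of $\alpha[P]_A^t$ minus the minimum of its density with respect to $\mu^*$. Hence
\[
\P(\tau^\alpha_{*,G}>2Sn)=\sum_y\nu(y)-\min_y\frac{\nu(y)}{\mu^*(y)}\le\frac{2^{1-n}}{\min_A\mu^*}.
\]
Take the minimum of this bound and $1$, and sum over $n\ge0$.
\end{proof}

\subsection{Construction of a well}

Let $u\ge1$ be an integer and $0<\delta\le1/50$, with
\begin{equation}\label{udelta}
u\rho(u)\le\delta^4 .
\end{equation}
The function $\varphi(x)=\P(X^x_u=X^\top_u)$ is non-decreasing, and $\varphi(\top)=1$. Define
\[
A=\{\varphi\ge\delta\},\quad B=\{\varphi\ge1-\delta\},\quad G=A^c,\quad
S=u\lceil\delta^{-2}\rceil,\quad\sigma=\tau^\top_G .
\]
Note that $S\rho(u)\le2\delta^2$. Let $\mu^*$ be quasi-stationary on $A$, with lifetime $T$.

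\begin{lemma}\label{l:well}
\begin{itemize}
\item[\rm(a)] For all $x$ and $t$,
\[
\P(\tau^x_G>S,\ X^x_S\ne X^\top_S)\le e^{-1/\delta},\qquad \P(\sigma\le t)\le2t\rho(u).
\]
In particular \eqref{inputs} holds with $\eta=\delta$.
\item[\rm(b)] If $T<\infty$, then $A$, $B$, $\mu^*$ and $R=S$ form a well with error $12\delta$.
\item[\rm(c)] For integers $t\ge1$ and $v\ge u$,
\[
\P(\sigma\le t,\ Z^0_{\sigma+v}=Z^\sigma_{\sigma+v})\le
\delta+\frac tS\,e^{-1/\delta}+t\big[\rho(u)-\rho(v+2S)\big].
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Whenever $X^x_s\in A$, with conditional probability at least $\delta$ the copy $X^x$ merges with $Z^s$ by time $s+u$. By \eqref{order} it then also merges with $X^\top$. Applying this at $s=0,u,\dots,S-u$ gives the first bound.

At time $\sigma$ we have $\varphi(Z^0_\sigma)<\delta$. So, given the maps up to time $\sigma<\infty$,
\begin{equation}\label{split}
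Z^0_{\sigma+u}\ne Z^\sigma_{\sigma+u}\quad\text{with probability at least }1-\delta .
\end{equation}
In that case $L_j>u$ for some $j\le\sigma$, by \eqref{gap}. Hence $(1-\delta)\P(\sigma\le t)\le t\rho(u)$. In particular $\P(\sigma\le2S)\le8\delta^2\le\delta$.

(b) Lemma~\ref{l:exp}(a) gives $S\le5\delta T$. By \eqref{gap},
\[
\E[1-\varphi(X^\top_S)]=\P(Z^0_{S+u}\ne Z^S_{S+u})\le S\rho(u)\le2\delta^2,
\]
so $\mu_S(B^c)\le2\delta$. With Lemma~\ref{l:exp}(b), this gives $\mu^*(B^c)\le12\delta$. With (a), it gives $\P(\tau^x_{B\cup G}>S)\le3\delta$. This is (W1).

Let $x\in B$ and write $\tau=\tau^x_G$. On $\{\tau\le u\}$, with conditional probability at least $1-\delta$, we have $X^x_{\tau+u}\ne Z^\tau_{\tau+u}$. Then either $X^x_u\ne X^\top_u$, or $Z^0_{\tau+u}\ne Z^\tau_{\tau+u}$. In the second case $L_j>u$ for some $j\le u$. Therefore
\[
(1-\delta)\P(\tau\le u)\le\delta+u\rho(u),\qquad\text{so}\qquad\P(\tau\le u)\le3\delta .
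\]
Thus, with probability at least $1-4\delta$, the copy $X^x$ joins $X^\top$ by time $u$ without hitting $G$. Together with Lemma~\ref{l:exp}(b), this gives (W2) with error $9\delta$.

(c) We discard two events. The first is that $\sigma\le t$ and the separation in \eqref{split} fails; it has probability at most $\delta$. The second is that
\[
\sigma>(i+1)S\quad\text{and}\quad Z^0_{(i+1)S}\ne Z^{iS}_{(i+1)S}
\]
for some $i\ge0$ with $(i+1)S\le t$. By (a) and the Markov property, it has probability at most $(t/S)e^{-1/\delta}$.

Outside these events, if $\sigma\le t$, there is $s\in[\sigma-2S,\sigma)$ with $Z^0_\sigma=Z^s_\sigma$. (Take $s=0$ if $\sigma\le S$, and otherwise $s=iS$ for the largest $i$ with $(i+1)S<\sigma$.) By \eqref{gap}, some $j\in(s,\sigma]$ has $L_j>\sigma+u-j\ge u$. If moreover $Z^0_{\sigma+v}=Z^\sigma_{\sigma+v}$, then $L_j\le\sigma+v-j\le v+2S$. A union bound over $j\le t$ concludes the proof.
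\end{proof}

\subsection{No quick return}

From here until the end of Section~\ref{s:rel}, $h=h(K,c)$. By Lemma~\ref{l:well}(c), quick returns are excluded if $\rho$ is almost constant over a long range of times. The next proposition shows that this happens just below every exponential time scale.

\begin{proposition}\label{p:flat}
Let $\theta\gtrsim e^{cN}$ be a sequence of powers of two. Along a subsequence, one can choose $u$ and $\delta\to0$ satisfying \eqref{udelta}, such that $S\ll\theta$, the product $\theta\rho(u)$ converges to a finite limit $r$, and for every integer $M$
\begin{equation}\label{NR}
\lim_{i\to\infty}\ \limsup_{N\to\infty}\
\P\big(\sigma\le M\theta,\ Z^0_{\sigma+2^{-i}\theta}=Z^\sigma_{\sigma+2^{-i}\theta}\big)=0 .
\end{equation}
If $r>0$, then $\liminf_N q(2^{-i}\theta)>0$ for some $i$.
\end{proposition}

\begin{proof}
Pass to a subsequence along which the limits
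\[
r_i=\lim_N\theta\rho(2^{-i}\theta),\qquad\bar q_i=\lim_Nq(2^{-i}\theta)
\]
exist for all $i\ge0$. The sequence $r_i$ is non-decreasing; let $r$ be its limit. By \eqref{rhoq},
\begin{equation}\label{rq}
r_{i-1}\le h\,2^i\bar q_i\qquad(i\ge1).
\end{equation}
So each $r_i$ is finite, and the last assertion holds.

We claim that $r<\infty$. Otherwise $2^i\bar q_i\to\infty$ by \eqref{rq}. Choose $i_h$ with $\bar q_{i_h}>0$. Then choose $i_{h-1}<\dots<i_1$ successively, each larger than the one before, so that
\[
2^{i_j}\bar q_{i_j}>8\cdot2^{i_{j+1}}\log(2/\bar q_{i_{j+1}})\qquad(j=h-1,\dots,1).
\]
For large $N$, the times $U_j=2^{-i_j}\theta$ exceed $w$ and satisfy \eqref{spacing}. Lemma~\ref{l:nest} gives $\bar q_{i_h}=0$, a contradiction.

Now let $i_N\to\infty$ so slowly that $u=2^{-i_N}\theta$ is an integer and $\theta\rho(u)\to r$. Put
\[
\delta=\big((r+1)u/\theta\big)^{1/4}.
\]
Then $\delta\to0$, and \eqref{udelta} holds for large $N$. Also $S\asymp\delta^2\theta$, so $S\ll\theta$ and $(\theta/S)e^{-1/\delta}\to0$. Apply Lemma~\ref{l:well}(c) with $t=M\theta$ and $v=2^{-i}\theta$. Since $v+2S\le2v$ for large $N$, the upper limit in \eqref{NR} is at most $M(r-r_{i-1})$. This tends to $0$ as $i\to\infty$.
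\end{proof}

\subsection{The time scales}\label{s:scales}

In this section we prove Theorem~\ref{t:main}. Consider all subsequences of the given one, together with families of powers of two defined along them, such that
\[
e^{cN}\lesssim\theta_1\ll\dots\ll\theta_k,\qquad\liminf_Nq(\theta_j)>0\quad\text{for all }j .
\]
The empty family is allowed. For large $N$, such a family satisfies the inequalities \eqref{spacing}, so $k<h$ by Lemma~\ref{l:nest}. Fix a subsequence and a family for which $k$ is maximal. Maximality implies:
\begin{itemize}
\item[$(*)$] if $U\gtrsim e^{cN}$ is a sequence of powers of two, and for each $j$ either $U\ll\theta_j$ or $\theta_j\ll U$, then $q(U)\to0$.
\end{itemize}
This remains true along further subsequences.

\medskip
\emph{Proof of} (i). Apply Proposition~\ref{p:flat} to each $\theta=\theta_j$ in turn, and let $T=T_j$ be the lifetime of the resulting set $A$. We first show that $T\asymp\theta$. By Lemma~\ref{l:well}(a), applied at time $\theta$, and Lemma~\ref{l:exp}(b),
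\[
q(\theta)\le\P(\sigma\le2\theta)+e^{-1/\delta}\le2\theta/T+5\delta+e^{-1/\delta}.
\]
Hence $T\lesssim\theta$. Conversely,
\begin{equation}\label{lower}
\tfrac12\le1-\lambda^{\lceil T\rceil}-5\delta\le\P(\sigma\le\lceil T\rceil)\le4T\rho(u).
\end{equation}
Since $\theta\rho(u)$ is bounded, $T\gtrsim\theta$. By Lemma~\ref{l:well}(b), we have wells with errors tending to $0$.

It remains to prove \eqref{noreturn}. By (W2), it suffices to treat $x=\top$. Let $\sigma'$ be the time of the first visit to $B$ after $\sigma$, and let $v=2^{-i}\theta$. On $\{\sigma'\le\sigma+v-u\}$, with conditional probability at least $1-\delta$, the copy $Z^0$ merges with $Z^{\sigma'}$ by time $\sigma'+u$. Then $Z^0_{\sigma+v}=Z^\sigma_{\sigma+v}$, by \eqref{order}. Therefore
\[
\P(\sigma'\le\sigma+v-u)\le\P(\sigma>M\theta)+2\,\P(\sigma\le M\theta,\ Z^0_{\sigma+v}=Z^\sigma_{\sigma+v}).
\]
Recall that $u\ll\theta\asymp T$ and that $\sigma/\theta$ is tight. Letting $N$, then $i$, then $M$ tend to infinity, and using \eqref{NR}, we obtain \eqref{noreturn}.

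\medskip
\emph{Proof of} (ii). Let $\theta=\theta_j$, and apply Lemma~\ref{l:height}(a) to the pair $Z^0\le Z^\theta$ from time $\theta$. With probability at least $q(\theta)-\zeta$, we have $|Z^\theta_t|-|Z^0_t|>N/h$ at all but $w$ of the times $t\in[3\theta/2,2\theta]$. At each such time the mean of this difference is $m_{t-\theta}-m_t\le m_{\theta/2}-m_{2\theta}$. Averaging over $t$ gives
\[
m_{\theta/2}-m_{2\theta}\ge(q(\theta)-\zeta)\Big(1-\frac{2w}\theta\Big)\frac Nh ,
\]
which is of order $N$.

\medskip
\emph{Proof of} (iii). By \eqref{Ubar}, we may assume that $t<t'\le\bar U$. The sum in \eqref{TV} then has $O(N)$ terms. Let $\eta$ be its largest term. By $(*)$, $\eta\to0$. Group the terms according to the interval $(2^{-i-1}\eta,2^{-i}\eta]$ that contains them. Corollary~\ref{c:sparse} bounds the size of every group, except for terms at most $2e^{-N^2/2}$. Hence the sum is
\[
O\big(h\eta\log(2/\eta)\big)+O\big(Ne^{-N^2/2}\big),
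\]
which tends to $0$.

Finally, if $t_+\gtrsim e^{cN}$ and $k=0$, then (iii) with $t=t_+-1$ and $t'=\infty$ contradicts the definition of $t_+$. \qed

\subsection{First hitting times}

\emph{Proof of Theorem~\ref{t:hit}.} Let $\theta$ be the power of two with $\theta\le\E\tau<2\theta$, and apply Proposition~\ref{p:flat}. The set $A\setminus H$ is increasing, and its exit time from $\top$ is $\sigma\wedge\tau$. By Lemma~\ref{l:well}(a) and \eqref{NBU}, it satisfies \eqref{inputs} with $\eta=\delta+2S/\theta\to0$.

Let $T'$ be its lifetime. By monotonicity, $T'\le\E\tau$. As in \eqref{lower},
\[
\tfrac12\le\P(\sigma\wedge\tau\le\lceil T'\rceil)\le2T'\big(2\rho(u)+1/\theta\big).
\]
So, along a subsequence, $T'/\E\tau\to a\in(0,1]$.

By Lemma~\ref{l:exp}(b), the pair $(\sigma\wedge\tau,X^\top_{\sigma\wedge\tau})$ is within total variation distance $5\eta$ of an independent pair whose first entry is geometric with mean $T'$. By the strong Markov property, $\tau-\sigma\wedge\tau$ is then asymptotically independent of $\sigma\wedge\tau$. After division by $\E\tau$ it is tight; let $W$ be a subsequential limit. This gives the limit law $a\mathcal E+W$. If $W=0$, uniform integrability gives $a=1$.

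\medskip
\emph{Case} (a). By $(*)$ and the last assertion of Proposition~\ref{p:flat}, $r=0$. Then $\P(\sigma\le M\theta)\to0$ for every $M$, by Lemma~\ref{l:well}(a). So $\tau<\sigma$ with probability tending to one, and $W=0$.

\medskip
\emph{Case} (b). Consider the sum of non-negative terms
\[
\Delta=\E\sum_{s\le t<\tau}\big(|Z^{t-s}_t|-|Z^0_t|\big).
\]
The event $\{\tau>t\}$ is contained in $\{\tau>t-s\}$, which is independent of $Z^{t-s}_t$. So the hypothesis gives
\[
\Delta\le m_s\,\E\tau-\E\sum_{t<\tau}|Z^0_t|+Ns=o(N\theta).
\]
Suppose that $\P(W>0)>0$. Then there is $p>0$ such that $\liminf_N\P(\tau>\sigma+2^{-i}\theta)\ge2p$ for all large $i$. Choose $M$ with $\P(\tau>M\theta)\le p/2$. By \eqref{NR}, we can fix $i$ such that, with $v=2^{-i}\theta$ and for large $N$,
\[
\P(\tau>\sigma+v,\ Z^0_{\sigma+v}\ne Z^\sigma_{\sigma+v})\ge p .
\]
Apply Lemma~\ref{l:height}(a) from time $\sigma$. With probability at least $p-\zeta$, the event above occurs and $|Z^\sigma_t|-|Z^0_t|>N/h$ at all but $w$ of the times $t\in[\sigma+s,\sigma+v]$. At these times $Z^{t-s}_t\ge Z^\sigma_t$. Hence
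\[
\Delta\ge(p-\zeta)(v-s-w)N/h\asymp N\theta,
\]
a contradiction. \qed

\bigskip
\emph{Proof of Theorem~\ref{t:contact}.} Let $V$ be the vertex set, and identify configurations with subsets of $V$. Uniformize the process, so that each step is a recovery at one vertex or a transmission along one oriented edge. Each of these maps has probability at least $\kappa/N$, for a constant $\kappa>0$. The extinction time is a sum of i.i.d.\ exponential variables, one for each step. So it suffices to prove the claim for the number of steps $\tau^\top_{\{\emptyset\}}$, whose mean is also at least $e^{cN}$.

The map $F=F_w\circ\dots\circ F_1$ preserves unions. Enumerate $V$ as $1,\dots,N$, and let $J$ be the set of $j$ such that $F(\{1,\dots,j\})\ne F(\{1,\dots,j-1\})$. Then $F(J)=F(V)$. By Lemma~\ref{l:height}(b), $J$ has fewer than $h$ elements with probability at least $1/2$. Hence some \emph{fixed} set $J_0$, with fewer than $h$ elements, satisfies
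\[
\P\big(F(J_0)=F(V)\big)\ge\tfrac12N^{-h}.
\]
Let $n$ be $h$ times the diameter. From any $x\ne\emptyset$, a suitable sequence of $n$ transmissions infects all of $J_0$. So $X^x$ merges with $X^\top$ within $n+w$ steps with probability at least
\[
p=\tfrac12N^{-h}(\kappa/N)^n=e^{-o(N)}.
\]
Take $A=\cX\setminus\{\emptyset\}$ and $S=(n+w)\lceil N/p\rceil$, so that $S\le e^{3cN/4}$ for large $N$. By the Markov property and \eqref{order}, the first quantity in \eqref{inputs} is at most $e^{-N}$. By \eqref{NBU}, the second is at most $2e^{-cN/4}$. Lemma~\ref{l:exp}(a,b) and uniform integrability complete the proof. \qed

\subsection{Mixing time and relaxation time}\label{s:rel}

In this section we prove Theorem~\ref{t:rel}. The inequality $\tmix\le\tcoup$ is clear. Let $q^-$ be the analogue of $q$ for the copies started from $\bot$. Apply Corollary~\ref{c:sparse}, with $\eta=1/100$, to both $q$ and $q^-$. For a constant $C=C(h)$ and large $N$, it gives an integer $U$ with
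\[
\tcoup/C\le U\le\tcoup/300,\qquad q(U)\le0.01,\qquad q^-(U)\le0.01 .
\]
Since $b$ is submultiplicative and $b(\tcoup-1)>1/4$, we have $b(2U)\ge4^{-1/148}\ge0.99$.

For $i\ge0$, let $D_i$ be the event that, at time $(i+2)U$, at least one of the following holds:
\begin{itemize}
\item[--] the copies started from $\top$ at times $iU$ and $(i+1)U$ differ;
\item[--] the copies started from $\bot$ at times $iU$ and $(i+1)U$ differ;
\item[--] the copies started from $\top$ and from $\bot$ at time $iU$ agree.
\end{itemize}
Then $\P(D_i)\le0.03$, and $D_i$ is independent of $(D_0,\dots,D_{i-2})$. Let $a_n$ be the probability that none of $D_0,\dots,D_{n-1}$ occurs. Then $a_1\ge0.97$ and $a_{n+1}\ge a_n-0.03\,a_{n-1}$, so $a_n\ge0.94^n$ by induction.

Suppose that none of $D_0,\dots,D_n$ occurs. At time $(n+2)U$, the copies $X^\top$ and $X^\bot$ then equal the corresponding copies started at time $nU$, and these differ. Therefore
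\[
0.94^{n+1}\le b((n+2)U)\le\E|X^\top_{(n+2)U}|-\E|X^\bot_{(n+2)U}| .
\]
The rows of $P^t$ converge to $\pi$ at exponential rate $\lambda_*$. Taking $n$-th roots and letting $n\to\infty$ gives $\lambda_*^U\ge0.94$. Hence $\trel\ge U\ge\tcoup/C$. \qed

\subsection{Below the exponential scale}

In this section we prove Theorem~\ref{t:sub}. All inequalities hold for large $N$. Put
\[
\ell=\frac{D^2}{16N\log N}\ge256\log N,\qquad h=\Big\lceil\frac{4N\log(KN)}D\Big\rceil,
\]
so that $\delta=e^{-\ell/48}\le N^{-5}$. By \eqref{Ubar}, $D\le\log\bar U=N\log K+O(\log N)$. It follows that
\[
2\le h\le D/\ell\le N,\qquad w\le4N^4e^{D/4}\le e^{D/2}.
\]

The interval $[e^{D/2},e^{3D/4}]$ contains at least $0.36D-1$ powers of two. By Corollary~\ref{c:sparse}, at most $0.29D+5D/\ell$ of them satisfy $q(U)\ge e^{-\ell/10}$. So one of them has $q(U)<e^{-\ell/10}$. With $u=2U$, inequality \eqref{rhoq} gives
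\[
u\rho(u)\le4Ne^{-\ell/10}\le e^{-\ell/12}=\delta^4,
\]
and Lemma~\ref{l:well} applies. Since $\ell\le D/2$, we have $S\le4e^{3D/4+\ell/24}<t_+$. Hence $\|\mu_S-\pi\|>1/4$, and by Lemma~\ref{l:exp}(b),
\[
\|\mu^*-\pi\|\ge\tfrac14-10\delta\ge\tfrac15 .
\]
In particular $\mu^*$ is not invariant, so $T<\infty$. We thus have a well with error $12\delta$, and $T\ge S/(5\delta)\ge\sqrt{t_+}$.

Under the additional hypothesis, let $x,y\in A$. Starting from $x$, set the $N$ sites to $1$ in turn, and then set each site $i$ to $y_i$ in turn. This path stays in the increasing set $A$, so $[P]_A^{2N}(x,y)\ge(\kappa/N)^{2N}$. Thus $[P]_A$ is primitive, and $\min_A\mu^*\ge(\kappa/N)^{2N}$. By Lemma~\ref{l:exp}(a,c),
\[
\sup_\alpha\E\tau^\alpha_{*,G}\le10\,\delta T\big(4+2N\log_2(N/\kappa)\big)\le\sqrt\delta\;T,
\]
which completes the proof. \qed

\section{Examples: the limits of the theorems}\label{s:ex}

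All three examples satisfy \eqref{C} with $K=e$.

\subsection{The exponential threshold}

\begin{proposition}
For every sequence $0\le D_N=o(N)$, there are chains satisfying \eqref{C} and $t_+\ge e^{D_N}$ which have no metastable state along any subsequence.
\end{proposition}

\begin{proof}
Let $k\to\infty$ so slowly that $k\le\log N$ and $n:=\lfloor N/k\rfloor\ge D_N+3$. Put $\theta=e^n$. Take $\cX=\{0,1\}^k$, with coordinates $i=0,\dots,k-1$ and $|x|=n\sum_ix_i$. At each step, independently for each $i$, coordinate $i$ is refreshed with probability $4^i/\theta$. Its new value is $0$ with probability $2^{-i-1}$.

Any $j$ given coordinates are refreshed together with probability at least $e^{-jn}$, which gives \eqref{C}. Coordinate $0$ shows that $t_+\ge\theta/4\ge e^{D_N}$. Suppose that a metastable state exists along a subsequence. We may assume that $T/\theta\to\gamma\in[0,\infty]$.

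Let $0<\gamma<\infty$. Then $R\ll\theta$, so $\mu_R(\top)\to1$. By \eqref{localeq}, $\P(X^\top_t\ne\top)\le t/T+o(1)$ for $t\ge R$. At time $t=\lceil4^{-i}\theta\rceil$, coordinate $i$ equals $0$ with probability at least $2^{-i-2}$. Thus $2^{-i-2}\le4^{-i}/\gamma$ for every $i$, which is false.

If $\gamma=\infty$, put $I=0$. If $\gamma=0$, put $I=\min\{k,\lfloor\frac23\log_2(\theta/T)\rfloor\}$. For any fixed $M$, with probability tending to one, no coordinate $i<I$ is set to $0$ before time $MT$. Also, there is a time $t$ with $R\le t\ll T$ within which all coordinates $i\ge I$ are refreshed, with probability tending to one. Writing $\sigma=\tau^\top_G$, we conclude that $\P(X^\top_{\sigma+t}=Z^\sigma_{\sigma+t})\to1$. But $Z^\sigma_{\sigma+t}$ has law $\mu_t$, and $\mu_t(B)\to1$ by (W1) and \eqref{localeq}. This contradicts \eqref{noreturn}.
\end{proof}

\subsection{The square-root threshold}

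Take $\cX=\{0,1\}^k$, with coordinates $i=1,\dots,k$, $|x|=\sum_ii\,x_i$ and $N=k(k+1)/2$. At each step, independently, coordinate $i$ is replaced by a fair bit with probability $2^{-i}$. Then $t_+\ge2^{k-2}$, so $\log t_+\asymp\sqrt N$.

Given $1\le t\le2^k$, choose $i$ with $2^{i-1}\le t\le2^i$, and put $z=(1-2^{-i})^t\in[1/4,e^{-1/2}]$. Coordinate $i$ shows that
\[
\|\mu_t-\mu_{2t}\|\ge(z-z^2)/2\ge3/32 .
\]
By \eqref{localeq}, a well with small error $\delta$ must therefore have $R>2^k$. Since $b(2^{k+1})\le\sum_{j\ge1}e^{-2^j}<0.16$, it then satisfies $\|\mu^*-\pi\|\le0.16+3\delta<1/5$. So the threshold in Theorem~\ref{t:sub} is optimal up to the factor $\log N$.

\subsection{The starting point}

Let $N$ be even, and let $\cX=\mathcal Y\cup\{\bot,\top\}$. Here $\mathcal Y$ is any finite set of mutually incomparable states, with $|y|=N/2$ for all $y\in\mathcal Y$, while $|\bot|=0$ and $|\top|=N$. With probability $e^{-N/2}$, the map $F_t$ is constant and equal to $\bot$. Otherwise it fixes $\bot$ and $\top$, and acts on $\mathcal Y$ as one step of an arbitrary Markov chain.

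Started in $\mathcal Y$, the process reproduces that arbitrary chain up to times $o(e^{N/2})$. It may, for instance, be a random walk on a cycle of length $e^{N/8}$. Hence Theorem~\ref{t:main} cannot be extended to all starting points.

\end{document}
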